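\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exrule}{Exchange Rule}
\newtheorem{definition}{Definition}
\newcommand{\ist}{internal spanning tree}
\newcommand{\opt}[1]{\ensuremath{\mathtt{opt}(#1)}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}

\title{\bf A Short Proof of the $2k$-Vertex Kernel for\\ Maximum
  Internal Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Li, Wang, Chen, and Cao showed that deciding whether a graph has a
  spanning tree with at least $k$ internal vertices admits a
  $2k$-vertex kernel.  Their proof analyzes a locally optimal spanning
  tree and then invokes a lemma of Fomin et al., which rests on the
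  expansion lemma and a min-max theorem for hypertrees.  We give a
  short proof that needs none of these.  We partition the vertices
  into stars and improve the partition by two exchange rules.  One
  reachability test then yields either a spanning tree with at most
  one leaf in each star, or a set of stars that can be replaced by a
  single edge.
\end{abstract}

\section{Introduction}
A vertex of a tree is {\em internal} if it has degree at least two.
In the {\em $k$-\ist} problem, the parameterized version of {\em
  maximum \ist}, we are given a connected graph $G$ and an integer
$k$, and must decide whether some spanning tree of $G$ has $k$ or more
internal vertices.  For an $n$-vertex graph, the case $k = n - 2$ is
the Hamiltonian path problem.  An {\em $f(k)$-vertex kernel} is a
polynomial-time algorithm that either decides the instance or returns
an equivalent one $(G', k')$ with $k' \le k$ and at most $f(k')$
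vertices.  The first kernels for this problem are due to Prieto and
Sloper~\cite{prieto-03, prieto-05}, and the first with linearly many
vertices to Fomin, Gaspers, Saurabh, and Thomass\'e~\cite{fomin-13};
see Table~\ref{tab:kernels}.  We reprove the following theorem of Li,
Wang, Chen, and Cao~\cite{li-15} (journal version~\cite{li-17}), which
recent work still uses as the best known bound~\cite{golovach-26}.

\begin{theorem}[\cite{li-15}]\label{thm:kernel}
  There is a $2k$-vertex kernel for $k$-\ist.
\end{theorem}

A {\em reducible structure} is a nonempty independent set $L$,
together with its neighborhood $S$, such that $|L| \ge 2|S|$.  Li et
al.\ derive their kernel from the following dichotomy, which we prove
as well.\footnote{The condition $n \ge 4$ appears in Lemma~3.5 of the
  arXiv version of \cite{li-15}, though not in the statement of the
  theorem there.  Among smaller connected graphs, $K_2$ and $K_3$ have
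  neither outcome, and the other two have reducible structures.}

\begin{theorem}[\cite{li-15}]\label{thm:main}
  There is a polynomial-time algorithm that takes a connected graph on
  $n \ge 4$ vertices and returns a reducible structure or a spanning
  tree in which at least $n/2$ vertices are internal.
\end{theorem}

The known proof of the kernel has two substantial parts.  The first is
Theorem~\ref{thm:main}.  A spanning tree is improved by five kinds of
exchanges and cut into subtrees, and the vertices of one subtree are
sorted into seven classes whose sizes are compared.  The second part,
taken from \cite{fomin-13}, refines a reducible structure to one that
is spanned by a tree with $2|S| - 1$ internal vertices, as the
reduction rule requires.  It uses the expansion
lemma~\cite{thomasse-10}, a min-max theorem on
hypertrees~\cite{frank-03}, and Hall's theorem.

We replace both parts by one argument, in which the spanning tree is
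built only at the end.  The local search runs on a partition of the
vertices into stars, each with at least two vertices.  A tree with at
most one leaf in each star has at most $n/2$ leaves, so almost no
counting is needed.  If we fail to find such a tree, the obstruction
is a strong component of a digraph on the stars.  This component is a
reducible structure, and its strong connectivity supplies the tree
that the reduction rule asks for.

\begin{table}[ht]
  \caption{Kernels for $k$-\ist.}\label{tab:kernels}
  \medskip
  \centering
  \begin{tabular}{l l l}
    \toprule
    Vertices & Reference & Tools \\
    \midrule
    $O(k^2)$ & Prieto and Sloper~\cite{prieto-05} & crown decomposition \\
    $3k$ & Fomin et al.~\cite{fomin-13} & expansion lemma, hypertrees \\
    $2k$ & Li et al.~\cite{li-15, li-17} & the same, and local search on trees \\
    $2k$ & this paper & local search on stars \\
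    \bottomrule
  \end{tabular}
\end{table}

The closest other work is in the theory of graph factors.
Kaneko~\cite{kaneko-01} proved that a connected graph $G$ on at least
four vertices has a spanning tree in which no vertex is adjacent to
two leaves if and only if $G - S$ has fewer than $2|S|$ isolated
vertices for every nonempty vertex set $S$.  Szab\'o~\cite{szabo-08}
developed a Gallai--Edmonds theory for packing such trees.  Kaneko's
condition says that there is no reducible structure, so his theorem
already implies the existence statement in Theorem~\ref{thm:main}.  We
do not use these results.  The tree we construct has Kaneko's
property, and so we also reprove that his condition is sufficient.
Our second exchange rule is the alternating-path step familiar from
star factors and star packings~\cite{las-vergnas-78, amahashi-82,
  hell-86}.  The reduction rule and the argument for its safeness
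(Lemma~\ref{lem:safe}) are due to Fomin et al.  We include that
argument, so the proofs of Theorems~\ref{thm:kernel}
and~\ref{thm:main} depend on no cited result.

Nederlof~\cite{nederlof-13} solves the problem on $n$-vertex graphs in
deterministic time $2^n \cdot n^{O(1)}$.  As noted in \cite{li-15},
running his algorithm on the kernel gives the following.

\begin{theorem}[\cite{li-15}]
  There is a deterministic $4^k \cdot n^{O(1)}$-time algorithm for
  $k$-\ist.
\end{theorem}

\section{A local search procedure on stars}
Throughout, $G$ is a connected simple graph with $n \ge 2$ vertices
and $m$ edges.  For $U \subseteq V(G)$, we write $G[U]$ for the
subgraph induced by $U$, and $N_G(U)$ for the set of vertices outside
$U$ with a neighbor in $U$.  For a forest $F$, we write $I(F)$ for its
set of internal vertices, those of degree at least two.  Paths in a
digraph are directed, repeat no node, and may have length zero.

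\begin{definition}
  A {\em star} is a set of at least two vertices with a designated
  {\em center} that is adjacent to all the others.  (Further edges
  inside the set are allowed.)  It is a {\em pair} if it has two
  vertices, and a {\em triangle} if it consists of three mutually
  adjacent vertices.  A pair has no {\em tips}, all three vertices of
  a triangle are tips, and the tips of any other star are its vertices
  other than the center.
\end{definition}

In a pair or a triangle every vertex can serve as the center, and we
change the center whenever convenient.  Thus removing a tip from a
star always leaves a star.

A {\em star partition} is a partition of $V(G)$ into stars.  To find
one, scan the edges of a copy of $G$, deleting an edge if both its
ends currently have degree at least two.  No vertex becomes isolated,
and every surviving edge has an end of degree one, so the components
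form a star partition.

\begin{exrule}\label{rule:1}
  If two tips $x$ and $y$ are adjacent and do not belong to the same
  triangle of the partition, remove them from their stars and add the
  pair $\{x, y\}$.
\end{exrule}

When this rule does not apply, a neighbor of a tip in another star is
never a tip.  In other words:
\begin{equation}\label{eq:center}\tag{$*$}
  \parbox{.85\textwidth}{\em If a tip has a neighbor $y$ in another
    star $B$, then $B$ is not a triangle, and $y$ is the center of $B$
    unless $B$ is a pair.}
\end{equation}

\begin{definition}
  The digraph $D$ of a star partition has the stars as its nodes.  It
  has an arc from $A$ to $B \ne A$ if some tip of $A$ has a neighbor
  in $B$.
\end{definition}

\begin{exrule}\label{rule:2}
  Suppose that Rule~\ref{rule:1} does not apply, and that $D$ has a
  path $A_0 A_1 \cdots A_t$ from a star with at least four vertices to
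  a pair.  For each $i < t$, choose a tip $x_i$ of $A_i$ with a
  neighbor in $A_{i+1}$.  Simultaneously move each $x_i$ to $A_{i+1}$.
\end{exrule}

Give each pair weight $3$ and every other star weight $4$.  The {\em
  weight} of a star partition is the total weight of its stars.  It is
at most $3n/2$.

\begin{lemma}\label{lem:progress}
  Each exchange rule produces a star partition of larger weight.
\end{lemma}
\begin{proof}
  Consider Rule~\ref{rule:1}.  If $x$ and $y$ lie in different stars,
  each of these loses one tip and remains a star.  If they lie in the
  same star, then this star, not being a triangle, has at least four
  vertices, and it keeps its center and another vertex.  The new pair
  has weight $3$, while at most two stars lose weight, $1$ each.

  In Rule~\ref{rule:2}, $A_0$ remains a star with at least three
  vertices.  For $0 < i < t$, the star $A_i$ has a tip, so it is not a
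  pair.  By \eqref{eq:center}, it is not a triangle either, and
  $x_{i-1}$ is adjacent to its center.  Replacing $x_i$ by $x_{i-1}$
  therefore gives a star of the same size.  The pair $A_t$ becomes a
  star on three vertices, centered at a neighbor of $x_{t-1}$.  Hence
  the weight grows by $1$.
\end{proof}

Call a star partition {\em maximal} if neither rule applies.  By
Lemma~\ref{lem:progress}, we reach one after at most $3n/2$ exchanges.
Each exchange takes $O(m)$ time, for scanning the edges and searching
$D$.  This proves the following.

\begin{theorem}\label{thm:maximal}
  A maximal star partition can be found in $O(nm)$ time.
\end{theorem}

\section{The kernelization algorithm}
We begin with the reduction rule, which is needed only to pass from
the dichotomy to the kernel.  Write \opt{G} for the maximum of
$|I(T)|$ over the spanning trees $T$ of $G$.  Call a reducible
structure $(S, L)$ {\em linked} if $G[S \cup L]$ has a spanning tree
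with at least $2|S| - 1$ internal vertices.

\begin{lemma}[Fomin et al.~\cite{fomin-13}]\label{lem:safe}
  Let $(S, L)$ be a linked reducible structure, and let $U = V(G)
  \setminus (S \cup L)$.  If $U = \emptyset$, then $\opt{G} = 2|S| -
  1$.  Otherwise $\opt{G} = \opt{G'} + 2|S| - 2$, where $G'$ is the
  simple graph obtained by deleting $L$, identifying $S$ into one
  vertex $s$, and attaching a new vertex of degree one to $s$.
\end{lemma}
\begin{proof}
  Let $T_0$ be a tree witnessing that $(S, L)$ is linked, and let $T$
  be any spanning tree of $G$.  As $L$ is independent, $T - L$ has $c
  = 1 + \sum_{x \in L} (\deg_T(x) - 1)$ components, so $|I(T) \cap L|
  \le c - 1$.  Every component meets $S$.  As long as a component
  contains two vertices of $S$, delete the first edge of the path
  between them.  After $|S| - c$ deletions we have a forest $F$ with
  exactly one vertex of $S$ in each component.  Each deleted edge has
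  at most one end in $U$.  Counting in $S$, $L$, and $U$ in turn,
  \[
  |I(T)| \le |S| + (c - 1) + \bigl(|I(F) \cap U| + |S| - c\bigr)
  = |I(F) \cap U| + 2|S| - 1.
  \]
  If $U = \emptyset$, then $T_0$ attains this bound.  Otherwise,
  identifying $S$ in $F$ and attaching the new vertex gives a spanning
  tree of $G'$ with $|I(F) \cap U| + 1$ internal vertices.  Thus
  $\opt{G} \le \opt{G'} + 2|S| - 2$.

  Conversely, take a spanning tree of $G'$.  Replace $s$ and the new
  vertex by $T_0$, and replace each tree edge $us$ with $u \in U$ by
  an edge of $G$ from $u$ to $S$.  The result is a spanning tree of
  $G$ with the same degrees on $U$, and with at least $2|S| - 1$
  internal vertices in place of $s$.
\end{proof}

\paragraph{Reduction Rule} (\cite{fomin-13}): Given a linked reducible
structure $(S, L)$, decide the instance by Lemma~\ref{lem:safe} if $S
\cup L = V(G)$.  Otherwise replace $(G, k)$ by $(G', k - 2|S| + 2)$.

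\medskip

Now fix a maximal star partition and its digraph $D$.  A set of stars
is {\em closed} if no arc of $D$ leaves it.  The next construction
serves both outcomes of the dichotomy.

\begin{lemma}\label{lem:forest}
  Let $\cK$ be a closed set of stars, each having a path in $D$ to a
  member of a given set $\cR \subseteq \cK$.  In $O(m)$ time we can
  find a forest $F$ in $G$, with vertex set $\bigcup \cK$ and with
  $|\cR|$ components, such that
  \begin{enumerate}
  \item[(1)] every star of $\cK$ induces a connected subgraph of $F$,
    and
  \item[(2)] every star of $\cK \setminus \cR$ contains at least two
    internal vertices of $F$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For each $A \in \cK \setminus \cR$, choose an edge from a tip $x_A$
  of $A$ to the next star on a shortest path from $A$ to $\cR$.  One
  breadth-first search finds all these edges.  If $A$ is a triangle,
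  take its center to be different from $x_A$.  Let $F$ consist of the
  chosen edges and, in every star of $\cK$, the edges from the center
  to the other vertices.  Each chosen edge leads to a star closer to
  $\cR$, so $F$ is a forest with one component for each member of
  $\cR$.  In a star $A \in \cK \setminus \cR$, the vertex $x_A$ is
  internal, and so is the center because $|A| \ge 3$.
\end{proof}

\begin{lemma}\label{lem:main}
  Let $n \ge 4$.  Given a maximal star partition, we can find in
  polynomial time either a spanning tree with at most one leaf in each
  star, or a linked reducible structure.
\end{lemma}
\begin{proof}
  Suppose first that every star has a path in $D$ to a pair.  Since
  Rule~\ref{rule:2} does not apply, every star has two or three
  vertices.  Apply Lemma~\ref{lem:forest} to the set of all stars,
  with $\cR$ the set of pairs, and extend the forest to a spanning
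  tree $T$ of $G$.  By (2), a star with three vertices contains at
  most one leaf of $T$.  By (1), the two vertices of a pair are
  adjacent in $T$, so they are not both leaves, as $n > 2$.

  Suppose now that some star has no path to a pair.  From this star,
  as from any node of a digraph, we can reach a strong component $\cK$
  that is closed.  Then $\cK$ contains no pair.  Nor does it contain a
  triangle.  Indeed, a triangle has an outgoing arc, because $G$ is
  connected and $n > 3$.  In a closed strong component it would then
  have an incoming arc as well, contrary to \eqref{eq:center}.

  Let $S$ be the set of centers and $L$ the set of tips of the stars
  in $\cK$.  These sets partition $\bigcup \cK$, and $|L| \ge 2|S| >
  0$.  The set $L$ is independent because Rule~\ref{rule:1} does not
  apply, and $N_G(L) = S$ because $\cK$ is closed.  So $(S, L)$ is a
  reducible structure.  Finally, apply Lemma~\ref{lem:forest} to
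  $\cK$, with $\cR$ consisting of any one star $A \in \cK$.  We get a
  spanning tree of $G[S \cup L]$.  It has an internal vertex in $A$,
  by (1) and $|A| \ge 3$, and two in each of the other $|S| - 1$
  stars.  Hence $(S, L)$ is linked.
\end{proof}

There are at most $n/2$ stars, so Theorem~\ref{thm:main} follows from
Theorem~\ref{thm:maximal} and Lemma~\ref{lem:main}.  (By (1), each
leaf of the tree $T$ above is attached within its own star.  Thus no
vertex is adjacent to two leaves of $T$, which is Kaneko's property.)

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
  If $n \le 3$, decide the instance directly, and if $n \le 2k$,
  return it.  Otherwise apply Theorem~\ref{thm:maximal} and
  Lemma~\ref{lem:main}.  If we get a tree, it has at least $n/2 > k$
  internal vertices, and the answer is yes.  If we get a linked
  reducible structure, apply the Reduction Rule and, unless it decides
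  the instance, start again.  The rule preserves the answer by
  Lemma~\ref{lem:safe}.  It keeps the graph connected, does not
  increase $k$, and decreases the number of vertices by $|S| + |L| - 2
  \ge 1$.  The algorithm therefore stops within $n$ rounds.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{amahashi-82} A.~Amahashi and M.~Kano.  On factors with given
  components.  {\em Discrete Math.}, 42:1--6, 1982.

\bibitem{fomin-13} F.~V. Fomin, S.~Gaspers, S.~Saurabh, and
  S.~Thomass\'e.  A linear vertex kernel for maximum internal spanning
  tree.  {\em J. Comput. System Sci.}, 79:1--6, 2013.

\bibitem{frank-03} A.~Frank, T.~Kir\'aly, and M.~Kriesell.  On
  decomposing a hypergraph into $k$ connected sub-hypergraphs.  {\em
    Discrete Appl. Math.}, 131:373--383, 2003.

\bibitem{golovach-26} P.~A. Golovach, D.~Majumdar, and S.~Saurabh.
  Polynomial kernels for spanning tree with diversity requirements.
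  In {\em WG 2026}.  arXiv:2604.24571.

\bibitem{hell-86} P.~Hell and D.~G. Kirkpatrick.  Packings by complete
  bipartite graphs.  {\em SIAM J. Algebraic Discrete Methods},
  7:199--209, 1986.

\bibitem{kaneko-01} A.~Kaneko.  Spanning trees with constraints on the
  leaf degree.  {\em Discrete Appl. Math.}, 115:73--76, 2001.

\bibitem{las-vergnas-78} M.~Las Vergnas.  An extension of Tutte's
  1-factor theorem.  {\em Discrete Math.}, 23:241--255, 1978.

\bibitem{li-17} W.~Li, Y.~Cao, J.~Chen, and J.~Wang.  Deeper local
  search for parameterized and approximation algorithms for maximum
  internal spanning tree.  {\em Inform. and Comput.}, 252:187--200,
  2017.

\bibitem{li-15} W.~Li, J.~Wang, J.~Chen, and Y.~Cao.  A $2k$-vertex
  kernel for maximum internal spanning tree.  In {\em WADS 2015}.
  arXiv:1412.8296.

\bibitem{nederlof-13} J.~Nederlof.  Fast polynomial-space algorithms
  using inclusion-exclusion.  {\em Algorithmica}, 65:868--884, 2013.

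\bibitem{prieto-03} E.~Prieto and C.~Sloper.  Either/or: Using vertex
  cover structure in designing FPT-algorithms---the case of
  $k$-internal spanning tree.  In {\em WADS 2003}.

\bibitem{prieto-05} E.~Prieto and C.~Sloper.  Reducing to independent
  set structure---the case of $k$-internal spanning tree.  {\em Nordic
    J. Comput.}, 12:308--318, 2005.

\bibitem{szabo-08} J.~Szab\'o.  Packing trees with constraints on the
  leaf degree.  {\em Graphs Combin.}, 24:485--494, 2008.

\bibitem{thomasse-10} S.~Thomass\'e.  A $4k^2$ kernel for feedback
  vertex set.  {\em ACM Trans. Algorithms}, 6(2), Article 32, 2010.

\end{thebibliography}
\end{document}
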